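# The cascade of fixed points in discrete hierarchical spin glasses: a proof, the entropy exponent, and the loss of universality below dimension 5/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jörg and Krzakala found numerically that the Migdal–Kadanoff flow of the two-dimensional ±J spin glass visits a discrete fixed point, then the fixed point of the Gaussian model, and finally the paramagnet. We prove this on hierarchical lattices with a large odd number of branches, in every dimension $5/3<D<3$. We determine both crossover lengths up to constant factors and compute the exponents asymptotically. The entropy exponent is strictly smaller than half the dimension of a domain wall. For $D<5/3$ the scenario fails: the correlation length of the ±J model grows exponentially in $1/T$, while that of the Gaussian model remains a power law.

---

Whether a spin glass remembers the distribution of its couplings is a delicate question when its transition occurs at zero temperature. In two dimensions, Gaussian and ±J couplings have different ground-state stiffness exponents [2, 3]. The ±J correlation length $\xi$ was long thought to diverge exponentially [4], until simulations pointed to a power law and to universality [5].

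Jörg and Krzakala [1], and Thomas, Huse and Middleton [6], proposed an explanation. Entropy fluctuations of size $L^{\zeta'}$ erase the discreteness of the energy at a length $\ell_c\sim T^{-1/\zeta'}$. The Gaussian model's fixed point, with exponent $\nu$, then takes over, so that $\xi\sim T^{-\nu-1/\zeta'}$. The evidence consists of numerics and scaling arguments. Later simulations support universality [7, 8], though not unanimously [9].

Rigorous work on hierarchical lattices has addressed whether order exists. Collet and Eckmann [10] and Pei [11] proved order at scale factor two for couplings with a density. Okuyama and Ohzeki [12] proved its absence for ±J couplings on certain lattices with an even number of branches. They left open both odd branching and continuous couplings, the two cases that the cascade connects.

Here we prove the cascade on lattices with many branches, including infinitely many two-dimensional ones, and find a dimension below which it disappears. The number of branches was already used as a large parameter in [10, 13]. The new difficulty is that the ±J flow consists of atomic laws, so we must show that it never becomes trapped near a finer lattice of values.

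We first define the model, state the results and analyse one renormalization step. We then treat Gaussian couplings, follow the ±J model through its three regimes, and turn to the failure of universality.

## 1. Hierarchical spin glasses

Generation $0$ is a single bond. Generation $G+1$ joins two end spins by $b$ parallel branches, each a chain of $s$ copies of generation $G$. The size is $L=s^G$ and the dimension is $D=1+\ln b/\ln s$. We take $b\ge3$ odd. The Ising couplings $J$ are independent and symmetric, either standard Gaussian or $\pm1$.

Let $K_G$ be the effective coupling between the end spins in units of $T=1/\beta$, so that $K_0=\beta J$. The Migdal–Kadanoff recursion is exact:

$$\tanh X_{G+1}=\prod_{j=1}^s\tanh|K_{G,j}|,\qquad K_{G+1}=\sum_{i=1}^b\varepsilon_iX_{G+1,i}.\tag{1}$$

Second indices label independent copies, and the $\varepsilon_i$ are independent fair signs. We often drop $G$ and mark the next generation by $+$. The series rule can be written as

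$$e^{-2X_+}=\tanh\sum_j\operatorname{artanh}e^{-2|K_j|}\le\sum_je^{-2|K_j|},\tag{2}$$

and therefore

$$0\le\min_j|K_j|-X_+\le\tfrac12\ln s.\tag{3}$$

At $T=0$ the series rule is a minimum. For ±J couplings the effective bonds are then odd integers:

$$m_0=J,\qquad M_{G+1}=\min_j|m_{G,j}|,\qquad m_{G+1}=\sum_i\varepsilon_iM_{G+1,i}.\tag{4}$$

Norms $\|\cdot\|_q$ refer to the disorder average. We measure the domain-wall free energy by $\Delta F=T\|K_G\|_2$. The ground-state domain-wall entropy is $\Delta S=\lim_{\beta\to\infty}2(K_G-\beta m_G)$.

The spin-glass correlation of the end spins is $\Gamma_G=\mathbb E\tanh^2K_G$. Symmetry of the signs and subadditivity of $\tanh$ give $\frac12\Gamma_G^s\le\Gamma_{G+1}\le b^2\Gamma_G^s$. Thus $1/\xi=-\lim_G s^{-G}\ln\Gamma_G$ exists, and for every $G$,

$$-\ln\Gamma_G-\frac{2\ln b}{s-1}\le\frac{s^G}{\xi}\le-\ln\Gamma_G+\frac{\ln2}{s-1}.\tag{5}$$

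Finally, put

$$m^\circ=\sum_{i=1}^b\varepsilon_i,\qquad p=\mathbb P(|m^\circ|=1)\sim\sqrt{\frac8{\pi b}},\qquad N=sp.$$

At $T=0$, about $N$ bonds in each branch tie for being the weakest.

Below, $\asymp$ means equality up to factors depending only on $b$ and $s$, for all small $T$. The notation $x\ll y$ means $x/y\to0$ as $T\to0$. The terms $o(1)$ vanish as $b\to\infty$.

**Theorem 1 (cascade).** *Fix $0<\eta<1/2$. Let $b\ge b_0(\eta)$ and $b^{1/2+\eta}\le s\le b^{1/\eta}$.*

*(a) There is a law $P_*$ with bounded density which the zero-temperature recursion reproduces up to a scale factor*

$$s^\theta=(1+o(1))\frac{\sqrt{\pi b}}s.$$

*For Gaussian couplings, $\xi\asymp T^{-\nu}$ with $\nu=-1/\theta$, and $\Delta F\asymp L^\theta$ for $L\le\xi$. The law of $K_G/\|K_G\|_2$ tends to $P_*$ when $1\ll L\ll\xi$.*

*(b) Suppose also that $s\le b^{3/2-\eta}$, and take ±J couplings. There are an exponent $\zeta'$ and a length $\ell_c\asymp T^{-1/\zeta'}$, with*

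$$s^{\zeta'}=(1+o(1))\,\pi\sqrt{\frac b{12\ln N}},\tag{6}$$

*such that:*

1. *The law of $m_G$ tends to a fixed point of (4), and $\|\Delta S\|_2\asymp L^{\zeta'}$ for $G\ge2$. For $L\le\ell_c$ we have $\Delta F\asymp1$. The law of $TK_G$ tends to this discrete fixed point when $1\ll L\ll\ell_c$.*
2. *For $\ell_c\le L\le\xi$ we have $\Delta F\asymp(L/\ell_c)^\theta$. The law of $K_G/\|K_G\|_2$ tends to $P_*$ when $\ell_c\ll L\ll\xi$.*
3. *The correlation length satisfies $\xi\asymp T^{-\nu-1/\zeta'}$.*

The theorem covers the two-dimensional lattices $b=s$ for all large odd $b$. Part (a) serves as the reference against which the discrete model is compared.

**Theorem 2 (exponential divergence).** *There are absolute constants $C_0,C_1$ such that, for every odd $b\ge3$ and $s\ge C_0b^{3/2}$, the ±J model satisfies*

$$0<\frac{2\ln s}{\ln N+C_1}\le\liminf_{T\to0}T\ln\xi\le\limsup_{T\to0}T\ln\xi\le\frac{2\ln s}{\ln N-C_1}.$$

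The dividing line $s=b^{3/2}$ is $D=5/3$.

## 2. Migdal–Kadanoff renormalization with many branches

Constants $c,C>0$ may change from line to line. They are absolute in Lemmas 1 and 6 and in Section 5, and may depend on $\eta$ elsewhere. Constants $C_b$ may also depend on $b$ and $s$. We use the standard inequalities of Bernstein, Rosenthal and Esseen [14].

### 2.1 Regular states

We begin with the integer energies.

**Lemma 1.** *If $s\ge C\sqrt b\ln b$, then $\mathbb P(|m_G|\ge n)\le e^{-c(n-1)/\sqrt b}$ for all $G$ and all odd $n\ge1$. Hence the minimum of $s-1$ or $s$ independent such moduli is at least $n$ with probability at most $e^{-cN(n-1)}$.*

*Proof.* Suppose that $\mathbb P(M\ge n)\le b^{-2(n-1)}$, as is true for $M_1=1$. Then $\mathbb E\cosh(M/\sqrt b)\le1+C/b$, so $\mathbb P(|m|\ge n)\le Ce^{-n/\sqrt b}$. This proves the bound for $n\ge C\sqrt b$.

For smaller $n\ge3$, all the $M_i$ equal $1$ with probability at least $1/2$. Thus

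$$\mathbb P(|m|<n)\ge\tfrac12\mathbb P(|m^\circ|\le n-2)\ge c(n-1)/\sqrt b.$$

Raising the resulting bound to the power $s$ restores the hypothesis for $M_+$. ∎

We now assume the hypotheses of Theorem 1(a), and set

$$H=\ln b,\qquad\alpha=\eta/10,\qquad\kappa_0=b^{-\alpha}.$$

Let $q$ be a large even integer, depending only on $\eta$. A quantity is *negligible* if it is $O(b^{-r})$, uniformly, where $r$ can be made as large as needed by the choice of $q$. We denote such quantities by $\mathsf n$.

A *state* is a representation $X=aM+\delta S$, with $\delta>0$ and $\mathbb ES^2=1$, of one of two types:

- *continuous:* $a=0$ and $M\equiv1$;
- *discrete:* $a>0$, $\mathbb ES=0$, and $M$ is one of the variables $M_G$.

In the discrete case we run (1) and (4) with the same signs, which preserves the law of each recursion. With $\sigma=\delta\sqrt b$ and $W=b^{-1/2}\sum_i\varepsilon_iS_i$, we have $K=am+\sigma W$. By (3),

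$$|X_+-aM_+|\le\sigma\max_j|W_j|+\tfrac12\ln s.\tag{7}$$

A state is *regular*, with cutoff $\kappa\in[\kappa_0,2\kappa_0]$, if $\sigma\ge b^{3\alpha}$ and

- **(R1)** $\|S\|_q\le H^{13}$;
- **(R2)** $1-|\mathbb Ee^{itS}|\ge H^{-26}\min(1,t^2)$ for $|t|\le\kappa\delta$;
- **(R3)** $\sum_n\sup_x\mathbb P(M=n,\ x\le X\le x+1)\le sb/\delta$.

Condition (R2) keeps $\delta S$ away from every lattice whose spacing is much larger than $1/\kappa$.

### 2.2 Bonds in parallel

Let $\gamma$ and $\Phi$ be the standard normal density and distribution function. Fix a symmetric variable $Z$ with all moments whose characteristic function vanishes outside $[-1,1]$.

Consider independent variables $\omega_i$ drawn from possibly different regular states. For a continuous state $\omega_i=\varepsilon_iS_i$, and for a discrete state $\omega_i=\pm S_i$ with a prescribed sign. Their *smoothed sum* is

$$\widehat W=b^{-1/2}\sum_i\omega_i+\frac Z{\kappa_0\bar\sigma}.$$

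Here there are $b$ or $b-1$ terms, $Z$ is independent of them, and $\bar\sigma\ge b^{3\alpha}$ is at most the $\sigma$ of each state involved.

**Lemma 2.**

*(i) For a regular state, $|\mathbb Ee^{ikK}|\le e^{-H^2/5}$ when $H/\sigma\le|k|\le\kappa$. Every interval of length $1/\kappa_0$ contains $K$ with probability at most $CH/(\kappa_0\sigma)$.*

*(ii) A smoothed sum has a density $f$ satisfying*

$$\int(1+|x|)^6\,\big|f(x)-(1+Q(x))\gamma(x)\big|\,dx=\mathsf n,$$

*where $Q$ is a polynomial of degree at most $C$ with coefficients $O(b^{-\alpha})$.*

*(iii) The largest modulus of $s$ such sums, smoothed or not, has $L^q$ norm at most $C\sqrt H$.*

*Proof.* We use Taylor's formula and (R1) for $|t|\le H^{-40}$, and (R2) for larger $|t|$. They give

$$|\mathbb Ee^{it\omega}|\le1-\frac{H^2}{4b}\qquad(H/\sqrt b\le|t|\le\kappa\delta).\tag{8}$$

Next, average a Fejér kernel over the difference of two independent copies of $X$, or of $\delta S$. By (R3),

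$$\int_{-1}^1\left(|\mathbb Ee^{ikX}|^2+|\mathbb Ee^{ik\delta S}|^2\right)dk\le Csb/\delta.\tag{9}$$

(i) We have $\mathbb Ee^{ikK}=(\mathbb E\cos kX)^b$. By (8) and Lemma 1, $|\mathbb E\cos kX|\le1-H^2/(5b)$ in the stated range. Esseen's inequality bounds the interval probability by $C\kappa_0^{-1}\int_{|k|\le\kappa_0}|\mathbb Ee^{ikK}|\,dk$. By (9), the integral is at most $2H/\sigma+Ce^{-H^2/6}sb/\delta$.

(ii) The characteristic function of $\widehat W$ vanishes for $|t|>\kappa_0\bar\sigma$. On $H\le|t|\le\kappa_0\bar\sigma$, apply (9) to two factors and (8) to the others. The integral of its modulus over this range is negligible.

For $|t|\le H$, expand the logarithm of each factor to order $q-1$, and then expand the exponential. By (R1) and $\kappa_0\bar\sigma\ge b^{2\alpha}$, the result is $e^{-t^2/2}(1+Q_1(it))+\mathsf n$, where $Q_1$ has bounded degree and coefficients $O(b^{-\alpha})$. Fourier inversion gives $\sup|f-(1+Q)\gamma|=\mathsf n$. We integrate this bound over $|x|\le b$, and use $\|\widehat W\|_q\le H^C$ for the rest.

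(iii) Split each $\omega_i$ according to whether $|\omega_i|\le b^{1/4}$, and centre both parts. Bernstein's inequality and a union bound give $C\sqrt H$ for the bounded parts. By Rosenthal's inequality and (R1), the normalized sum of the other parts has $q$th moment at most $1/s$, for $q$ large. The same holds for the smoothing term. ∎

Let $\rho$ be $2s$ times the density of $am^\circ+\sigma g$, where $g$ is an independent standard normal variable. For every interval $I$ of length at least $b^{3\alpha/2}$,

$$2s\,\mathbb P(K\in I)=(1+o(1))\int_I\rho+\mathsf n.\tag{10}$$

To see this in the discrete case, replace $m$ by $m^\circ$ using Lemma 1, and condition on the signs. In either case Lemma 2(ii) gives (10) for $K+Z/\kappa_0$, because $Q=o(1)$ on $[-H,H]$ and the Gaussian tails outside are negligible.

Up to a negligible event, removing $Z/\kappa_0$ moves the ends of $I$ by at most $b^{5\alpha/4}$. Apart from its negligible tails, each Gaussian in $\rho$ varies by a factor $1+o(1)$ over distances of order $b^{3\alpha/2}$. The relative effect of moving the ends is therefore $O(b^{-\alpha/4})$.

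### 2.3 Bonds in series

**Lemma 3.** *Take a regular state with $a>H\sigma$ or $\sigma\ge sb$. Represent $X_+$ as a discrete state if $a>H\sigma$, and as a continuous state otherwise. Then $\sigma_+\ge b^{3\alpha}$, and (R1)–(R3) hold with cutoff $\kappa-H^9/\delta_+$. Moreover:*

- *in all cases, $H^{-6}/s\le\delta_+/\sigma\le H^2$;*
- *if $a>H\sigma$, then $\delta_+/\sigma\ge H^{-11}$ and $|a_+-a|\le C\sqrt H\sigma$;*
- *if $a=0$, then $H^{-6}\le s\delta_+/\sigma\le2H^7$.*

*Proof.* We first find $y\ge0$ and $u\in[\sigma/s,\sigma/H^5]$ such that

$$\int_0^{y+u}\rho\le C,\qquad\rho\ge\frac c{H^6u}\ \text{ on }[y,y+u],\qquad\|\delta_+S_+\|_q\le H^7u.\tag{11}$$

The Gaussian form of $\rho$ gives $\rho\le s/\sigma$. It also gives $\rho(x')\le2\rho(x)+\mathsf n/\sigma$ whenever $|x-x'|\le\sigma/H^2$.

*Case 1: $\rho(0)\ge H^5/\sigma$.* This includes $a=0$, and it forces $a\le H\sigma$. Take $y=0$ and $u=1/\rho(0)$. Then $1/3\le u\rho\le3$ on $[0,H^3u]$, so (10) gives $\mathbb P(X_+>H^3u)\le e^{-cH^3}$.

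Also $\mathbb P(X_+>x)\le(\|K\|_2/x)^{2s}$, whence $\|X_+\|_{2q}\le C\|K\|_2\le b^Cu$. Cauchy–Schwarz now gives $\|X_+\|_q\le CH^3u$, and (11) follows.

*Case 2: $\rho(0)<H^5/\sigma$.* Take $u=\sigma/H^5$, and let $y$ be the first point of $[0,\infty)$ where $\rho\ge1/(H\sigma)$. We have $y\le a$, because $\rho(a)\ge cN/\sigma$. The mass of $\rho$ on $[0,(a-H\sigma)_+]$ is negligible, so $\int_0^y\rho\le2$. Since $1/(H\sigma)\le\rho(y)\le H^5/\sigma$, the first two claims of (11) follow.

By (7) and Lemma 2(iii), $\|X_+-aM_+\|_q\le C\sqrt H\sigma$. If the new state is discrete, then $a_+=\mathbb EX_+/\mathbb EM_+$, so $|a_+-a|\le C\sqrt H\sigma$. If it is continuous, then $a\le H\sigma$. Either way $\|\delta_+S_+\|_q\le CH\sigma$, which completes (11).

*Absence of a lattice.* In both cases $u\ge b^{3\alpha}/H^5$. Put

$$X^\circ=\min_j|K_j|,\qquad\tau=H^2/u,\qquad\chi(x)=\exp\!\left[-H^2(x-y-u/2)^2/u^2\right].$$

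Consider the disjoint events on which one $K_j$ lies in $[y,y+u]$ and all other moduli exceed $y+u$. By (10) and (11), the condition on the other bonds has probability at least $c$. Outside this interval $\chi\le e^{-H^2/4}$. Hence, for every phase $\vartheta$,

$$\mathbb E[1-\cos(kX^\circ-\vartheta)]\ge cs\,\mathbb E\big[\chi(K)(1-\cos(kK-\vartheta))\big]-\mathsf n.$$

Applying (10) to the central subinterval of length $u/H$ gives $s\,\mathbb E\chi(K)\ge cH^{-7}$.

The Fourier transform of $\chi$ has bounded $L^1$ norm and negligible mass outside $[-\tau,\tau]$. By Lemma 2(i), $\mathbb E[\chi(K)e^{ikK}]$ is therefore negligible for $2\tau\le|k|\le\kappa-\tau$. In this range $1-|\mathbb Ee^{ikX^\circ}|\ge cH^{-7}$.

Let $\varphi$ be the characteristic function of $\delta_+S_+$. By (3) and Lemma 1, its modulus differs from $|\mathbb Ee^{ikX^\circ}|$ by at most $\kappa\ln s+\mathsf n=o(H^{-7})$. So $\varphi$ obeys the same bound.

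For $0<|k|<2\tau$, use $1-|\varphi(jk)|\le j^2(1-|\varphi(k)|)$ with $j=\lceil2\tau/|k|\rceil$. As $5\tau\le\kappa$, we obtain

$$1-|\varphi(k)|\ge H^{-12}\min(1,k^2u^2)\qquad(|k|\le\kappa-\tau).$$

Letting $k\to0$ and recalling (11) gives $H^{-6}u\le\delta_+\le H^7u$. This proves (R1), (R2), $\tau\le H^9/\delta_+$ and all the bounds on the scales. For $a=0$ we use $u=\sqrt{\pi/2}\,\sigma/s$.

*Concentration.* If $X_+\in[x,x+1]$, then some $|K_j|$ lies in $[x,x+1/\kappa_0]$. If also $M_+=n$, the other bonds all have $|m|\ge n$. Independence and Lemmas 1 and 2(i) bound the sum in (R3) by $CsH/(\kappa_0\sigma)\le sb/\delta_+$. ∎

A *run* is a maximal sequence of states of one type produced by Lemma 3. At each step, $\delta$ grows by a factor of at least $4$ in a discrete run, and shrinks by a factor of at least $2$ in a continuous run.

A trajectory has at most two runs, and always $\delta_+\ge H^{-11}b^{3\alpha}$. The total loss of cutoff is thus at most $CH^{20}b^{-3\alpha}<\kappa_0$. **A trajectory that starts with cutoff $2\kappa_0$ stays regular, however long its runs are.**

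## 3. Gaussian couplings

We now show that a long run forgets its origin. A *test function* $h(n,x)$ is locally Lipschitz in $x$ and satisfies

$$|h|+|\partial_xh|\le w(n)(1+|x|)^6,\qquad w(1)=1,\quad w(n)=b^3\ \text{ for }n\ge3.$$

For two states of the same type, let $d$ be the supremum of $|\mathbb Eh(M,S)-\mathbb Eh(\tilde M,\tilde S)|$ over all test functions. For regular states $d\le C_b$.

**Lemma 4.** *For two regular continuous states with $\sigma,\tilde\sigma\ge sb$, put $\epsilon=1/\delta+1/\tilde\delta$. Then*

$$d_++\left|\ln\frac{\delta_+}\delta-\ln\frac{\tilde\delta_+}{\tilde\delta}\right|\le\frac d2+C_b\epsilon.\tag{12}$$

*Proof.* Smooth both states using $\bar\sigma=\min(\sigma,\tilde\sigma)$. Put $Y=s\min_j|\widehat W_j|$ and $Y^\circ=sX_+/\sigma$. By (3), $\|Y-Y^\circ\|_2\le C_b\epsilon$.

We use Lindeberg's method, exchanging the $bs$ inputs $S$ for inputs $\tilde S$ one at a time, bond by bond. Fix a test function $h$. Let $\Psi(x)$ be the expectation of $h(Y)$ when the input being exchanged equals $x$.

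Let $Y^*$ be the analogue of $Y$ for the other $s-1$ bonds. Lemma 2(ii) gives $\mathbb P(Y^*>H^2)\le e^{-cH^2}$, and $\|Y^*\|_q\le sH$. Therefore $\mathbb E(1+Y^*)^7\le H^C$. The function

$$\psi(z)=\mathbb E\big[h(\min(s|z|,Y^*))-h(Y^*)\big]$$

then satisfies $\int|\psi|\le H^C/s$ and $|\psi|+|\psi'|\le sH^C$.

Let $f$ be the density of the smoothed sum of the other $b-1$ inputs of the bond. Then

$$\Psi(x)=\mathbb Eh(Y^*)+\frac12\sum_\pm\int\psi(z)\,f(z\pm x/\sqrt b)\,dz.$$

Replacing $f$ by $(1+Q)\gamma$ changes $\Psi$ and $\Psi'$ negligibly. The resulting function is even, and its third derivative is at most $H^Cb^{-3/2}/s$.

Its quadratic Taylor polynomial has the same expectation in both states, because $\mathbb ES^2=\mathbb E\tilde S^2=1$. The remainder is $H^Cb^{-3/2}/s$ times a test function. Summing over the $bs$ exchanges gives

$$|\mathbb Eh(Y^\circ)-\mathbb Eh(\tilde Y^\circ)|\le\mathcal E:=b^{-1/3}d+C_b\epsilon.\tag{13}$$

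Now $S_+=Y^\circ/v$, where $v=\|Y^\circ\|_2=s\delta_+/\sigma$ lies in $[H^{-6},2H^7]$. Taking $h=x^2/2$ gives $|v-\tilde v|\le H^C\mathcal E$.

For any test function, $h(x/v)$ is $H^C$ times a test function. Replacing $v$ by $\tilde v$ in $\mathbb Eh(\tilde Y^\circ/v)$ costs at most $H^C|v-\tilde v|$. So the left side of (12) is at most $H^C\mathcal E$, which proves the lemma. ∎

The Gaussian model starts from the continuous state $X_0=\beta|g|/\sqrt b$. For large $\beta$, this state is regular with cutoff $2\kappa_0$. Its run ends at the first generation $G_2$ with $\sigma<sb$, where $\delta\asymp1$. Lemma 3 shows that $G_2\to\infty$ as $T\to0$.

The *depth* of a generation is its distance from the nearer end of its run. At depth $n$ we have $1/\delta\le C_b2^{-n}$.

Take any two continuous generations of depth at least $n\ge1$, from the same trajectory or from different ones. Iterate (12), starting $\lfloor n/2\rfloor$ steps earlier. Their distance $d$, and the difference between their values of $\ln(\delta_+/\delta)$, are at most $C_b2^{-n/2}$.

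The distance $d$ dominates the bounded-Lipschitz distance, which is complete. Hence there are a law $S_*$ and a number $\theta$, **common to all continuous runs**, such that as the depth $n$ grows,

$$S\to S_*\ \text{ in law},\qquad|\ln(\delta_+/\delta)-\theta\ln s|\le C_b2^{-n/2}.\tag{14}$$

These errors have a bounded sum over a run. For Gaussian couplings we obtain

$$\delta_G\asymp\beta L^\theta\quad(G\le G_2),\qquad s^{G_2}\asymp T^{-\nu}.\tag{15}$$

Since $\|K\|_2=\sigma$, the normalized coupling tends to the law $P_*$ of $b^{-1/2}\sum_i\varepsilon_iS_{*,i}$. By Lemma 2(i), $P_*$ has a density bounded by $CH$. Dividing the recursion by $\sigma\to\infty$ and using (3) proves its invariance.

It remains to evaluate $\theta$. Lemma 2(ii) gives

$$\mathbb P(Y>t)=\exp\!\big[-(1+o(1))\sqrt{2/\pi}\,t\big]+\mathsf n\qquad(0\le t\le H^2).$$

Larger values contribute negligibly to the second moment, so $\mathbb EY^2=\pi+o(1)$. Deep in a run $\|Y-Y^\circ\|_2\to0$, and $\delta_+/\delta=v\sqrt b/s$. This gives the stated value of $s^\theta$. We identify $s^{G_2}$ with $\xi$ in Section 4.4.

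## 4. Discrete spin glasses

We now take ±J couplings and assume in addition that $s\le b^{3/2-\eta}$.

### 4.1 The zero-temperature discrete phase

The first branch coupling is deterministic: $X_1=\beta-O(H)$. Let $B$ be the number of bonds attaining the minimum $M_2$. By (2), as $\beta\to\infty$,

$$X_2-X_1M_2\longrightarrow-\tfrac12\ln B.$$

Except with probability at most $e^{-N}$, we have $M_2=1$, and $B$ agrees with a binomial variable with parameters $(s,p)$. That variable has variance $N(1-p)$ and central moments of order $j$ at most $C_jN^{j/2}$. It falls below $N/2$ with probability at most $e^{-cN}$.

Expanding the logarithm around $N$ therefore gives a discrete state with

$$a_2=\beta-O(H),\qquad c\le\delta_2\sqrt N\le C,\qquad\|S\|_q\le C.$$

In particular $\sigma_2\ge c\sqrt{b/N}\ge cb^{\eta/2}\ge b^{3\alpha}$. This is where $D>5/3$ is essential. Condition (R2) concerns only $|t|\le2\kappa_0\delta_2=o(1)$, and follows from Taylor's formula. Condition (R3) is trivial. So the state is regular with cutoff $2\kappa_0$.

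The discrete run lasts until the first generation $G_1$ with $a\le H\sigma$. Before that, Lemma 3 gives $|a_+/a-1|\le C\sqrt H\,\sigma/a\le C/\sqrt H$. Thus $\sigma/a$ at least doubles at each step. Summing geometric series, we find for $2\le G\le G_1$ that

$$\beta/2\le a_G\le2\beta,\qquad|a_G-\beta|\le C_b\delta_G,\qquad\delta_{G_1}\asymp\beta.\tag{16}$$

We define $\ell_c=s^{G_1}$. Since $\|K\|_2^2=b\,\mathbb EX^2$, we have $\Delta F\asymp1$ for $L\le\ell_c$.

### 4.2 Entropic fluctuations

**Lemma 5.** *Inequality (12) holds for two regular discrete states with $a>H\sigma$ and $\tilde a>H\tilde\sigma$, with*

$$\epsilon=1/\delta+1/\tilde\delta+\delta/a+\tilde\delta/\tilde a.$$

*Proof.* Smooth both states as in Lemma 4. Let $(M_+,Y)$ be the lexicographic minimum of the $s$ pairs $(|m_j|,\operatorname{sgn}(m_j)\widehat W_j)$, and put $Y^\circ=(X_+-aM_+)/\sigma$.

If $\max_j|W_j|\le a/\sigma$, the moduli $|K_j|$ are ordered as the unsmoothed pairs are. Otherwise we use (7) and $\max_j|W_j|\le(\sigma/a)\max_jW_j^2$. Together with (3), this gives $\|Y-Y^\circ\|_2\le C_b\epsilon$.

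We prove (13) for all functions $h(n,x)$ with $|h|+|\partial_xh|\le n^6w(n)(1+|x|)^6$. Exchange the inputs $(M,S)$ one at a time. Let $\Psi(n,x)$ be the expectation of $h(M_+,Y)$ when the exchanged input is $(n,x)$. Let $(M^*,Y^*)$ be the lexicographic minimum over the other bonds.

We have $M_+\le M^*$, and $Y$ is $b^{-1/2}$-Lipschitz in $x$. Lemmas 1 and 2(iii) give the rough bound

$$|\Psi|+|\partial_x\Psi|\le H^C(1+|x|/\sqrt b)^6.\tag{17}$$

For $n=1$ we need a finer one. Conditioning on the signs in Lemma 2(ii), we have, uniformly in $z$,

$$\mathbb P\big(|m|=1,\ \operatorname{sgn}(m)\widehat W\le z\big)=(1+o(1))\,p\,\Phi(z)+\mathsf n.\tag{18}$$

Define $x_0$ by $N\Phi(-x_0)=H^2$, so that $1<x_0\le C\sqrt H$. By (18), the event $A=\{M^*=1,\ Y^*\le-x_0\}$ fails with negligible probability. Put

$$\psi(z)=\mathbb E\big[h(1,\min(z,Y^*))-h(1,Y^*);\,A\big].$$

This function vanishes for $z\ge-x_0$ and satisfies $|\psi|+|\psi'|\le C(1+|z|)^6$.

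Outside a negligible event, $A$ holds and the other inputs of the bond all have $M=1$. The bond can then affect the minimum only if $|m^\circ|=1$. By Hölder's inequality and Lemma 2(ii), $\Psi(1,x)$ agrees with

$$\Psi_0(x)=\mathbb E[h(1,Y^*);A]+\mathbb E_\varepsilon\left[\mathbf 1_{|m^\circ|=1}\int\psi(z)\,\big((1+Q_\varepsilon)\gamma\big)\Big(z-\frac{m^\circ\varepsilon_1x}{\sqrt b}\Big)dz\right]$$

up to $\mathsf n\,(1+|x|)^6$, both in value and in first derivative. Here $\mathbb E_\varepsilon$ averages over the signs, and $\varepsilon_1$ belongs to the exchanged input. For $|x|\le\sqrt b$ and $j=1,2,3$,

$$|\Psi_0^{(j)}(x)|\le Cpb^{-j/2}\int_{-\infty}^{-x_0}(1+|z|)^C\gamma(z+1)\,dz\le\frac{b^{-j/2+o(1)}}s.$$

The last step holds because the integral is at most $H^Ce^{x_0}\Phi(-x_0)=b^{o(1)}/N$.

Let $\Pi$ be the quadratic Taylor polynomial of $\Psi_0$ at $0$. Then $\Psi-\Pi$ is $b^{-3/2+o(1)}/s$ times a test function, as we check in three ranges:

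- For $n=1$ and $|x|\le\sqrt b$, use Taylor's formula.
- For $n=1$ and $|x|>\sqrt b$, both $\Psi$ and $\Pi$ obey (17). This gives $H^Cb^{-3}|x|^6$, and $b^{-3}\le b^{-3/2}/s$.
- For $n\ge3$, use (17) and $w(n)=b^3$.

The expectation of $\Pi(S)$ is the same in both states. Summing the $bs$ exchanges proves (13).

Finally, $S_+=(Y^\circ-\mu M_+)/v$, where $\mu=\mathbb EY^\circ/\mathbb EM_+$ and $v=\delta_+/\sigma$. Lemma 3 gives $|\mu|\le H$ and $H^{-11}\le v\le H^2$. Applying (13) to $n$, $n^2$, $x$, $nx$ and $x^2$ gives $|\mu-\tilde\mu|+|v-\tilde v|\le H^C\mathcal E$.

For a test function $h$, the function $h(n,(x-\mu n)/v)$ is $H^C$ times one of the functions just treated. Changing $(\mu,v)$ to $(\tilde\mu,\tilde v)$ in its expectation costs $H^C\mathcal E$, since Lemma 1 absorbs the weight $w$. This proves (12). ∎

At depth $n$ of a discrete run, $1/\delta+\delta/a\le C_b2^{-n}$. The argument leading to (14) thus applies again. The law of $(M,S)$ converges, and there is a number $\zeta'$ such that

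$$\delta_G\asymp L^{\zeta'}\qquad(2\le G\le G_1).$$

By (16), $\ell_c\asymp T^{-1/\zeta'}$. The law of $M_G$ does not depend on $T$, so it converges as $G\to\infty$. The limit is fixed by (4), by continuity.

We also have

$$\|K_G-\beta m_G\|_2^2=b\,\mathbb E\big[(a-\beta)M+\delta S\big]^2\asymp\delta_G^2.\tag{19}$$

The upper bound follows from (16). For the lower bound, restrict to $M=1$, where $S$ has conditional variance $1+o(1)$. Hence $\|TK_G-m_G\|_2\to0$ when $L\ll\ell_c$.

At fixed $G$ and large $\beta$, each effective coupling has the sign of its zero-temperature limit. Our joint construction of $K_G$ and $m_G$ is then the physical one. Letting $\beta\to\infty$ in (19) gives $\|\Delta S\|_2\asymp L^{\zeta'}$.

To evaluate $\zeta'$, define $z_N\sim\sqrt{2\ln N}$ by $N\Phi(-z_N)=1$. By (18),

$$\mathbb P\big(z_N(Y+z_N)>t\big)=\exp\!\big[-(1+o(1))N\Phi(-z_N+t/z_N)\big]+\mathsf n.$$

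The quantity $N\Phi(-z_N+t/z_N)$ tends to $e^t$. It is at most $e^t$ for $t\le0$, by log-concavity of $\Phi$. It is at least $1+t$ for $0\le t\le z_N^2$, by convexity of $\Phi$ on the negative axis, and at least $N/2$ beyond.

These bounds and Lemma 2(iii) show that the variance of $z_N(Y+z_N)$ tends to the Gumbel value $\pi^2/6$. Deep in the run, therefore, $v=(1+o(1))\pi/\sqrt{12\ln N}$. Since $\delta_+/\delta=v\sqrt b$, this proves (6) and the first item of Theorem 1(b).

### 4.3 The continuous spin-glass regime

At generation $G_1$ we have $a\le H\sigma$ and $\sigma\asymp\beta$. For small $T$, Lemma 3 produces a regular continuous state with $\delta\asymp\beta$.

A continuous run follows, ending at the first generation $G_2$ with $\sigma<sb$. The limit (14) applies to this run, with the same $S_*$ and $\theta$ as for Gaussian couplings. Consequently

$$\delta_G\asymp\beta(L/\ell_c)^\theta\quad(G_1\le G\le G_2),\qquad s^{G_2}\asymp\ell_cT^{-\nu}.\tag{20}$$

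The normalized coupling tends to $P_*$ when $G-G_1$ and $G_2-G$ both diverge.

### 4.4 The paramagnetic regime

The last stage needs no regularity and holds for any symmetric couplings.

**Lemma 6.** *Let $s\ge C\sqrt b\ln b$. If $\mathbb P(X_G>y)\le1/(2b)$ for some $y\ge1$, then*

$$\xi\le s^{\,G+2+2y/\ln(cN)}.$$

*Proof.* We need a lower bound of the type studied by Erdős [15]: if $0\le x_i\le y$, then

$$\mathbb P\Big(\Big|\sum_{i=1}^b\varepsilon_ix_i\Big|\le y\Big)\ge c/\sqrt b.\tag{21}$$

To prove it, we may assume that $x_b=y>0$. Let $R$ be the sum of the other terms. If $R\in[(2j-1)y,(2j+1)y]$ with $j\ge1$, reverse all signs after the partial sums first reach $(j-\frac12)y$. This injection produces a sum in $[-2y,2y]$, and negative $j$ are symmetric.

By Chebyshev's inequality, $C\sqrt b$ of these intervals carry probability at least $3/4$. So $\mathbb P(|R|\le2y)\ge c/\sqrt b$. The last sign brings the total into $[-y,y]$ with probability at least $1/2$, which proves (21).

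Under the hypothesis of the lemma, (21) gives $\mathbb P(|K|\le y)\ge c/\sqrt b$. At least $cN$ bonds of a branch then have $|K_j|\le y$, except with probability $e^{-cN}\le1/(2b)$. On that event $\tanh X_+\le(\tanh y)^{cN}$.

For $x\ge1$ we have $2e^{-2x}\le-\ln\tanh x\le3e^{-2x}$. The hypothesis thus holds in the next generation with $y$ replaced by $\max(1,y-\frac12\ln(cN))$.

After $\lceil2y/\ln(cN)\rceil$ steps it holds with $y=1$. Then $-\ln\Gamma\ge c/\sqrt b\ge(1+2\ln b)/(s-1)$, and (5) finishes the proof. ∎

Some $y$ always satisfies the hypothesis at $G=1$. So on these lattices $\xi<\infty$ at every $T>0$, for every symmetric coupling law. This includes odd-branching and continuous cases left open in [12].

For both of our models, $\delta_{G_2}\asymp1$. Chebyshev's inequality and Lemma 6 give $\xi\le C_bs^{G_2}$. Conversely, Lemma 2(i) gives $\Gamma_{G_2}\ge1/2$, so (5) gives $\xi\ge s^{G_2}/2$.

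Only boundedly many generations after $G_2$ have $L\le\xi$. In these, $\|K_G\|_2\asymp1$, because $\|K_+\|_2\le\sqrt b\,\|K\|_2$ and $\|K_+\|_2^2\ge\Gamma_+\ge\Gamma^s/2$. With (15) and (20), this completes the proof of Theorem 1. ∎

## 5. Universality and its failure

The threshold has a simple interpretation. Adding $b$ branches multiplies the variance of the entropy by $b$. While the fluctuations are small, a branch averages over its $N$ tied bonds and divides the variance by $N$. So they should die out when $N$ is much larger than $b$, apart from what is freshly generated. This resembles the weak-disorder phase of hierarchical directed polymers [16]. We now make the argument precise.

*Proof of Theorem 2.* By taking $C_0$ large we make $N/b$ as large as we wish. In particular $s\le N^2$. We propagate a representation $X=aM+U$ with

$$\mathbb E\cosh4U\le1+\frac1{2b},\qquad\mathbb E[\cosh4U;\,M>1]\le b^{-2},\tag{22}$$

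for as long as $a\ge3\ln s$. It holds at $G=1$, with $U=0$ and $a=X_1\ge\beta-\frac12\ln s$.

*Bonds in parallel.* Put $V=\operatorname{sgn}(m)\sum_i\varepsilon_iU_i$, so that $|K|=\big|a|m|+V\big|$. Then

$$\mathbb E\cosh4V=(\mathbb E\cosh4U)^b\le2.$$

The same bound holds given any signs with $|m^\circ|=1$, since $\mathbb Ee^{4U}\,\mathbb Ee^{-4U}\le(\mathbb E\cosh4U)^2$. Configurations with some $M_i>1$ contribute at most $2/b\le2p$ to $\mathbb E\cosh 4V$. Hence

$$\mathbb E[\cosh4V;\,|m|=1]\le4p.$$

Also $\mathbb P(|m|=1)\ge p/2$. Markov's inequality then gives $\mathbb P(|m|=1,\ |V|\le1)\ge p/4$.

*Bonds in series.* Define

$$A^-=e^{-2V}\mathbf 1_{|m|=1,\ |V|\le a/2},\qquad A^+=e^{-2a(|m|-1)-2V}.$$

The preceding bounds give

$$cp\le\mathbb EA^-\le Cp,\qquad\mathbb E(A^\pm)^2\le Cp,\qquad0\le\mathbb E(A^+-A^-)\le Ce^{-a}.$$

Put $\Lambda=s\,\mathbb EA^-$, so that $cN\le\Lambda\le CN$, and set

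$$a_+=a-\tfrac12\ln\Lambda,\qquad R^\pm=\Lambda^{-1}\sum_jA_j^\pm,\qquad R=e^{-2(X_+-a_+)}.$$

By (2) and $\tanh x\ge x(1-x^2)$,

$$(1-s^2e^{-2a})R^-\le R\le R^+.$$

Both $R^-$ and $R^+$ have variance at most $C/N$ and mean $1+O(1/N)$. Therefore $\mathbb E(R-1)^2\le C/N$.

If $R^-\ge1/2$, then $M_+=1$ and $R\ge1/4$. On this event,

$$\cosh4U_+-1=\tfrac12(R-1/R)^2\le13(R-1)^2.\tag{23}$$

For the complementary event we use a bound that always holds, by (3):

$$\cosh4U_+\le s^2\Lambda^{2M_+}\sum_je^{4|V_j|}.$$

In the $j$th term, omit bond $j$ from $M_+$ and from $R^-$. This increases the term, enlarges the event, and makes both independent of $V_j$.

After the omission, Lemma 1 gives $\mathbb E\Lambda^{4M_+}\le C\Lambda^4$. The event $R^-<1/2$ has probability at most $e^{-cN}$, by Chernoff's bound and $\mathbb Ee^{-tA^-}\le\exp[-t\,\mathbb EA^-+t^2\mathbb E(A^-)^2/2]$. Cauchy–Schwarz yields

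$$\mathbb E[\cosh4U_+;\,R^-<\tfrac12]\le Cs^3N^2e^{-cN}\le N^{-2}.\tag{24}$$

Equations (23) and (24) give $\mathbb E\cosh4U_+\le1+C/N$ and $\mathbb E[\cosh4U_+;M_+>1]\le N^{-2}$. For $N/b$ large, this restores (22).

*The correlation length.* Thus $a$ decreases by $\frac12\ln N+O(1)$ per generation until it falls below $3\ln s$. Until then, $|K|\ge a-|V|$ and $\mathbb E\cosh4V\le2$ imply $\Gamma_G\ge1/2$, so $\xi\ge s^G/2$ by (5). This proves the lower bound. Lemma 6, with $G=1$ and $y=\beta$, proves the upper bound. ∎

In this regime $K_G$ stays within $O(1)$ of an odd multiple of $a_G$, in mean square, until $a_G$ itself is of order $\ln s$. There is no continuous spin-glass regime in between.

## 6. Discussion

Let $T\to0$ first, and then let $b,s\to\infty$ with the dimension tending to $D$. Our results take the following form.

| Dimension | Gaussian couplings | ±J couplings |
|---|---|---|
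| $1<D<5/3$ | $\dfrac{\ln\xi}{\ln(1/T)}\to\dfrac2{3-D}$ | $T\ln\xi\to\dfrac4{3-D}$ |
| $5/3<D<3$ | $\dfrac{\ln\xi}{\ln(1/T)}\to\dfrac2{3-D}$ | $\dfrac{\ln\xi}{\ln(1/T)}\to\dfrac2{3-D}+\dfrac2{D-1}$ |

In two dimensions the limiting exponents are $2$ and $4$. The two models share a fixed point but have different exponents in the bare temperature, as proposed in [1, 6]. In low dimension the exponential law once proposed for the square lattice [4] holds instead.

Formula (6) also addresses a puzzle in [1]. There the relation $\zeta'=d_s'/2$ gave a domain-wall dimension $d_s'\approx0.77$, although a wall on that lattice cuts $L^{D-1}=L$ bonds. On our lattices,

$$2\zeta'=D-1-\frac{\ln\ln N+\ln(12/\pi^2)+o(1)}{\ln s}<D-1.$$

So $2\zeta'$ is not the dimension of a wall. Among positions of equal energy the wall selects the one of largest entropy, and this maximum fluctuates less than a single sample.

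The results have three limitations. The constant $b_0$ is not explicit, so the lattice $b=s=3$ simulated in [1] is not covered, and neither is the square lattice. We prove a common coupling distribution for $\ell_c\ll L\ll\xi$, but not a common finite-size scaling function at $L\approx\xi$. Finally, the window $s=b^{3/2+o(1)}$ between the two theorems, where the cascade disappears, remains to be described.

## References

[1] T. Jörg and F. Krzakala, arXiv:1104.0921.

[2] A. K. Hartmann and A. P. Young, Phys. Rev. B **64**, 180404 (2001).

[3] C. Amoruso, E. Marinari, O. C. Martin and A. Pagnani, Phys. Rev. Lett. **91**, 087201 (2003).

[4] L. Saul and M. Kardar, Phys. Rev. E **48**, R3221 (1993); H. G. Katzgraber and L. W. Lee, arXiv:cond-mat/0411305.

[5] T. Jörg, J. Lukic, E. Marinari and O. C. Martin, Phys. Rev. Lett. **96**, 237205 (2006).

[6] C. K. Thomas, D. A. Huse and A. A. Middleton, arXiv:1012.3444.

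[7] F. Parisen Toldin, A. Pelissetto and E. Vicari, arXiv:1106.5720.

[8] L. A. Fernandez, E. Marinari, V. Martin-Mayor, G. Parisi and J. J. Ruiz-Lorenzo, arXiv:1604.04533.

[9] P. H. Lundow and I. A. Campbell, arXiv:1506.07141.

[10] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[11] Y. R. Pei, arXiv:2609.38220.

[12] M. Okuyama and M. Ohzeki (2026), as reported in Section 1.1 of [11].

[13] E. Gardner, J. Physique **45**, 1755 (1984).

[14] V. V. Petrov, *Limit Theorems of Probability Theory* (Oxford University Press, 1995).

[15] P. Erdős, Bull. Amer. Math. Soc. **51**, 898 (1945).

[16] J. Cook and B. Derrida, J. Stat. Phys. **57**, 89 (1989).
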